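\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\prf}{\noindent{\sc Proof.}\ }
\newcommand{\qed}{{\penalty 10000\mbox{$\quad\Box$}}\par\medskip}
\newcommand{\step}[1]{\subparagraph{\textmd{\textsl{#1}}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{Finite time extinction and backward nonuniqueness for
Schr\"odinger equations with superlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

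\begin{document}
\maketitle

\begin{abstract}
We study the damped Schr\"odinger equation
$$u_t=i\Delta u-|u|^{p-1}u ,\qquad p>1,$$
which generates a contraction semigroup in $L^2(\R^n)$. We show that a
nonzero solution can vanish in finite time if $p>1+6/n$ and
$p\neq1+8/n$, although the damping is superlinear. We also show that two
different solutions can merge in finite time whenever $p>1+4/n$ and
$(n-2)p<n+2$. It follows that in dimension $n\leq3$ backward uniqueness
holds if and only if $p\leq1+4/n$.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020:}
35Q55, 35A02, 35C06, 47H20.
\end{abstract}

\section{Introduction}

Let $n\geq1$ be an integer and let $p>1$. We write $\|\cdot\|_r$ for the
norm of $L^r=L^r(\R^n;\C)$, and we set
$\langle x\rangle:=(1+|x|^2)^{1/2}$ and $g(z):=|z|^{p-1}z$. The subject
of this paper is the equation
\begin{equation}\label{eq}
u_t=i\Delta u-g(u),\qquad t\geq0,\ x\in\R^n.
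\end{equation}
Damping terms of this form model multi-photon absorption in optics and
loss of particles in Bose--Einstein condensates (see \cite{AS,ACS}). By a
\emph{solution} in $[0,T]$ we mean a function in
\begin{equation}\label{class}
C^0([0,T];L^2)\cap L^{p+1}((0,T)\times\R^n)
\end{equation}
which satisfies the equation in the sense of distributions.

We need a few terms. The power $p$ is \emph{mass supercritical} if
$p>1+4/n$, and \emph{energy subcritical} if $(n-2)p<n+2$.
\emph{Backward uniqueness} holds if two solutions which agree at some time
agree at all earlier times. The strongest way in which it can fail is
\emph{finite time extinction}, namely the existence of a solution with
$u(0)\neq0$ and $u(T)=0$.

Forward in time the size of $p$ plays no role, because
\begin{equation}\label{mon}
\re\left[(g(z)-g(w))(\bar z-\bar w)\right]\geq
\frac12\left(|z|^{p-1}+|w|^{p-1}\right)|z-w|^2\qquad\forall z,w\in\C.
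\end{equation}
The monotonicity method (see J.-L.~Lions \cite{Lions}) thus gives the
following classical result.

\begin{known}[Forward well-posedness]\label{A}
For every $p>1$, $T>0$ and $u_0\in L^2$, equation \eqref{eq} has a unique
solution in $[0,T]$ with $u(0)=u_0$. The $L^2$ distance between two
solutions is nonincreasing.
\end{known}

The problem we address is whether this evolution can lose information in
finite time.

So far extinction has been studied for \emph{sublinear} damping, where the
ordinary differential equation $y'=-g(y)$ already has this property. We
refer to R.~Carles and C.~Gallo \cite{CG}, R.~Carles and T.~Ozawa
\cite{CO}, and P.~B\'egout and J.~I.~D\'{\i}az \cite{BD}. For $p>1$ the
literature is concerned with what happens as $t\to+\infty$. Decay of
large solutions for small powers is studied for instance in
\cite{KS,CHN,KMS}. P.~Antonelli, R.~Carles and C.~Sparber \cite{ACS}
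proved that the mass tends to zero in the presence of a confining
potential, and that without confinement some solutions scatter to a
nonzero free wave.

Backward uniqueness is known when the Cauchy problem is locally well posed
in both directions of time. This is the case in $H^1$ if $(n-2)p\leq n+2$
(see \cite{Caz}). In the class \eqref{class}, the $L^2$ theory of
Y.~Tsutsumi \cite{Ts} and T.~Cazenave and F.~B.~Weissler \cite{CW90} gives
the next statement. Its short proof is recalled in Section~\ref{basic}.

\begin{known}[Backward uniqueness]\label{B}
Let $1<p\leq1+4/n$. Two solutions of \eqref{eq} in $[0,T]$ which agree at
time $T$ are equal.
\end{known}

To our knowledge, for no mass supercritical power was it known whether
Theorem~\ref{B} remains true, or even whether nonzero solutions remain
nonzero. We answer both questions in the negative. In particular the
exponent $1+4/n$ cannot be increased in any dimension, and for $n\leq3$ we
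settle backward uniqueness for all powers. The cases that we leave open
are listed in Remark~\ref{open}.

It is convenient to reverse time. A function $u$ solves \eqref{eq} in
$[0,T]$ if and only if $v(t):=\overline{u(T-t)}$ solves
\begin{equation}\label{rev}
v_t=i\Delta v+g(v).
\end{equation}
Throughout the paper we set
\begin{equation}\label{const}
\alpha:=p-1,\qquad\kappa:=\frac1\alpha,\qquad\mu:=\frac n2-\kappa,\qquad
\gamma:=\alpha\mu=\frac{n\alpha}2-1 .
\end{equation}
When $\mu>0$, equation \eqref{rev} is satisfied for $t>0$ by
\begin{equation}\label{flat}
v_*(t,x):=(\mu/t)^{\kappa}\,e^{i|x|^2/(4t)},
\end{equation}
which tends to zero in the sense of distributions as $t\to0^+$. In the
original time this is a converging wave, with infinite mass, which is
completely absorbed on its way to the focus. Our first result shows that a
wave with finite mass can do the same. The second one rests on a comparison
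principle for self-similar solutions, in which $v_*$ acts as a barrier
(see Proposition~\ref{profile}).

Several ingredients come from earlier work. Absorption of oscillations at a
focus was found by J.-L.~Joly, G.~M\'etivier and J.~Rauch \cite{JMR} in
the high frequency limit of dissipative wave equations. The closest
results on \eqref{rev} are those of T.~Cazenave, Y.~Martel and L.~Zhao
\cite{CMZ} and T.~Cazenave, Z.~Han and Y.~Martel \cite{CHM}. They
construct blow-up solutions from flat solutions of $y'=g(y)$, refined in
\cite{CHM} by successive corrections. We use an ansatz of this kind after
a pseudo-conformal change of variables. That change of variables, and the
use of nonvanishing solutions to deal with the low regularity of $g$,
appear in \cite{CN,CHN}. For the heat equation, nonuniqueness through
self-similar solutions goes back to A.~Haraux and F.~B.~Weissler
\cite{HW}. The idea of cutting off the tail of such solutions is due to
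H.~Jia and V.~\v{S}ver\'ak \cite{JS}, and we carry it out in the spaces of
\cite{CW98}.

Section~\ref{stat} contains the precise statements, and
Section~\ref{proofs} contains the proofs.

\section{Statements}\label{stat}

We begin with extinction. The construction requires an even integer $k$
such that
\begin{equation}\label{k}
\frac{n\alpha}{2}<k<n\alpha-2 .
\end{equation}
Such an integer exists exactly when $n\alpha>6$ and $n\alpha\neq8$. Indeed
$k=4$ works for $6<n\alpha<8$, and for $n\alpha>8$ the interval in
\eqref{k} has length greater than $2$.

\begin{thm}[Finite time extinction]\label{th:ext}
Let $n\geq1$, $p>1+6/n$ and $p\neq1+8/n$. Let $k$ be an even integer
satisfying \eqref{k}.

Then there exist $T>0$ and a solution $u$ of \eqref{eq} in $[0,T]$ such
that
$$u(t)\neq0\quad\forall t\in[0,T),\qquad\quad u(T)=0 .$$
For every $t<T$ the function $u(t)$ is bounded, and it belongs to $H^s$
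whenever $0\leq s<k\kappa-n/2$. Moreover, as $t\to0^+$ and uniformly in
$x$,
\begin{equation}\label{asym}
u(T-t,x)=(1+o(1))\,\frac{e^{-i|x|^2/(4t)}}{t^{n/2}}
\left(\frac{\mu}{t^{-\gamma}+|x/t|^k}\right)^{\kappa}.
\end{equation}
\end{thm}

\begin{rmk}\label{scaling}
\emph{Equation \eqref{eq} is invariant under
$u\mapsto\lambda^{2\kappa}u(\lambda^2t,\lambda x)$, hence $T$ can be any
positive number. By \eqref{asym}, $\|u(T-t)\|_2$ behaves like a positive
multiple of $t^{\gamma(\kappa-n/(2k))}$. In particular there are data of
arbitrarily small mass which lead to extinction.}
\end{rmk}

\begin{rmk}
\emph{The largest admissible $k$ satisfies $k\geq n\alpha-4$. Therefore
extinction occurs with data in $H^1$ if $n\geq3$ and $p>1+8/(n-2)$, and
with data in $H^2\cap L^\infty$ if $n\geq5$ and $p>1+8/(n-4)$.}
\end{rmk}

\begin{rmk}\label{cons}
\emph{The conclusion of Theorem~\ref{th:ext} is unchanged if one adds to
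the right-hand side of \eqref{eq} a term $-i\lambda|u|^{p_0-1}u$ with
$\lambda\in\R$ and $1<p_0<p$ (see the end of Section~\ref{ext}). This
covers the three-dimensional cubic equation with quintic damping,
namely the model of \cite{AS} without the potential.}
\end{rmk}

The second result reaches the threshold of Theorem~\ref{B}. Here we do not
require the common final state to be zero.

\begin{thm}[Merging of solutions]\label{th:merge}
Let $n\geq1$, $p>1+4/n$ and $(n-2)p<n+2$.

Then for every $T>0$ there exist two solutions $u_1$ and $u_2$ of
\eqref{eq} in $[0,T]$ such that
$$u_1(0)\neq u_2(0),\qquad\quad u_1(T)=u_2(T).$$
\end{thm}

Theorem~\ref{th:merge} covers all mass supercritical powers if $n\leq2$,
and the range $7/3<p<5$ if $n=3$. In the latter case
Theorem~\ref{th:ext} covers all $p>11/3$. Together with Theorem~\ref{B}
this gives a complete answer in the physical dimensions.

\begin{cor}[Sharp threshold]
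Let $n\leq3$, $p>1$ and $T>0$. The map $u(0)\mapsto u(T)$ defined by
\eqref{eq} is injective on $L^2$ if and only if $p\leq1+4/n$.
\end{cor}

\begin{rmk}\label{open}
\emph{We do not know whether extinction can occur when
$1+4/n<p\leq1+6/n$ or $p=1+8/n$. Backward uniqueness remains undecided
only for those among these powers which are not energy subcritical. They
are $p=3$ for $n=4$, $p=13/5$ for $n=5$, and, for $n\geq6$, the power
$1+8/n$ and the range $1+4/(n-2)\leq p\leq1+6/n$.}
\end{rmk}

\section{Proofs}\label{proofs}

Section~\ref{basic} collects some general tools, and
Section~\ref{ss} deals with the ordinary differential equation for
self-similar profiles. Theorem~\ref{th:ext} is proved in
Section~\ref{ext} and Theorem~\ref{th:merge} in Section~\ref{merge}. The
letter $C$ denotes positive constants which may change from line to line.

\subsection{Basic Lemmata}\label{basic}

The first lemma turns a very accurate approximate solution of \eqref{rev}
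into a true one. It holds for every $p>1$. For $0<t\leq1$ we set
$\Theta:=\langle x\rangle/t$.

\begin{lemma}\label{exact}
Let $\Lambda:(0,1]\times\R^n\to\C$ be smooth, let $U:=e^\Lambda$, and let
$R:=U_t-i\Delta U-g(U)$. Assume that for some $M\geq0$
\begin{equation}\label{hU}
t|U|^\alpha\leq C,\qquad|U|\geq C^{-1}\Theta^{-M},\qquad
|\partial_x^\nu\Lambda|\leq C_\nu\Theta^{|\nu|}\quad\forall|\nu|\geq1,
\end{equation}
and that $|\partial_x^\nu R|\leq C_{\nu,j}\Theta^{-j}$ for all $\nu$ and
$j$.

Then there exist $T\in(0,1]$ and $w\in C^0([0,T];L^2)$ such that $U+w$
satisfies \eqref{rev} in $(0,T)\times\R^n$ in the sense of distributions.
Moreover $w(t)\in H^n$ and $|w|\leq|U|/2$ for $0<t\leq T$, and
$\|w(t)/U(t)\|_\infty\to0$ as $t\to0^+$.
\end{lemma}

\prf We fix an integer $m\geq\max\{2n,M+n\}$ and we set
$$N_t(f)^2:=\sum_{|\nu|\leq m}\|\Theta^{m-|\nu|}\partial^\nu f\|_2^2 .$$

\step{Linear estimate}
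Let $f$ be a Schwartz solution of $f_t=i\Delta f$. Since $\Theta$
decreases in time and $|\nabla\Theta|\leq1/t$, for $j=m-|\nu|$ we have
$$\frac d{dt}\int\Theta^{2j}|\partial^\nu f|^2\leq
\frac{4j}{t}\int\Theta^{2j-1}|\partial^\nu f|\,|\nabla\partial^\nu f|
\leq\frac Ct\,N_t(f)^2 .$$
By Gronwall's lemma and density there exists $C_0\geq0$ such that
\begin{equation}\label{lin}
N_t(e^{i(t-s)\Delta}f)\leq(t/s)^{C_0}N_s(f),\qquad0<s\leq t\leq1 .
\end{equation}

\step{Nonlinear estimate}
Let $z:=f/U$ and $\Sigma:=\sum_{|\nu|\leq m}\Theta^{-|\nu|}|\partial^\nu f|$.
The Sobolev embedding on balls of radius one gives
$|\partial^\nu f|\leq C\Theta^{|\nu|+n-m}N_t(f)$ for $|\nu|\leq m-n$. From
\eqref{hU} and the choice of $m$ we deduce that
$$|\partial^\nu z|\leq C\Theta^{|\nu|}\frac{\Sigma}{|U|}
\quad\mbox{if }|\nu|\leq m,\qquad\quad
|\partial^\nu z|\leq C\Theta^{|\nu|}N_t(f)\quad\mbox{if }|\nu|\leq\frac m2.$$
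Hence there exists $\ep_0\in(0,1)$ such that $N_t(f)\leq\ep_0$ implies
$|z|\leq1/2$. In that case
$$g(U+f)-g(U)=g(U)\,\Psi(z),\qquad\Psi(z):=g(1+z)-1,$$
where $\Psi$ is smooth for $|z|\leq1/2$ and $\Psi(0)=0$. When
$|\nu|\leq m$, each term given by the chain rule for $\partial^\nu\Psi(z)$
contains at most one derivative of $z$ of order greater than $m/2$.
Therefore $|\partial^\nu\Psi(z)|\leq C\Theta^{|\nu|}\Sigma/|U|$. We also
have $|\partial^\nu g(U)|\leq C\Theta^{|\nu|}|U|^p$ and
$\|\Theta^m\Sigma\|_2\leq CN_t(f)$, so that
\begin{equation}\label{nonlin}
N_t\big(g(U+f)-g(U)\big)\leq\frac{C_1}{t}N_t(f)
\qquad\mbox{if }N_t(f)\leq\ep_0 .
\end{equation}
We take $C_1$ so large that also $p\,(2|U|)^\alpha\leq C_1/t$.

\step{Fixed point}
Let $J:=C_0+2C_1$. By assumption $N_t(R(t))\leq C_2t^J$ for some $C_2$. We
choose $T\in(0,1]$ with $T^J\leq\ep_0$ and $C_2T\leq C_1$. The set of all
$w\in C^0([0,T];L^2)$ such that $N_t(w(t))\leq t^J$ for $0<t\leq T$ is
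complete for the distance $\sup_t t^{-J}\|w_1(t)-w_2(t)\|_2$. On this set
we define
$$(\mathcal Tw)(t):=\int_0^te^{i(t-s)\Delta}
\big[g(U+w)-g(U)-R\big](s)\,ds .$$
By \eqref{lin} and \eqref{nonlin},
$$N_t\big((\mathcal Tw)(t)\big)\leq\int_0^t(t/s)^{C_0}\,2C_1s^{J-1}\,ds=t^J .$$
Since $|g(U+w_1)-g(U+w_2)|\leq C_1t^{-1}|w_1-w_2|$, the map $\mathcal T$
is a contraction with constant $C_1/J\leq1/2$. Its fixed point has the
required properties, because $|w/U|\leq CN_t(w)\leq Ct^J$.\qed

In the rest of this section $p$ is energy subcritical, and we set
$$\ell:=p+1,\qquad\ell':=\frac{\ell}{p},\qquad
\theta:=\frac{n\alpha}{2\ell}\in(0,1),\qquad q:=\frac2\theta,\qquad
(\I F)(t):=\int_0^te^{i(t-s)\Delta}F(s)\,ds .$$
We use the dispersive estimate and H\"older's inequality in the form
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_\ell\leq C|t|^{-\theta}\|f\|_{\ell'},\qquad
\|g(f)-g(h)\|_{\ell'}\leq p\,(\|f\|_\ell+\|h\|_\ell)^\alpha\|f-h\|_\ell .
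\end{equation}
We also use the Strichartz estimate, according to which $\I$ is bounded
from $L^{q'}(0,T;L^{\ell'})$ to $C^0([0,T];L^2)\cap L^q(0,T;L^\ell)$,
uniformly in $T$ (see \cite[Chapter 2]{Caz}).

\step{Proof of Theorem~\ref{B}}
If $p\leq1+4/n$, then $q\geq\ell$. Let $u_1(\tau)=u_2(\tau)$ for some
$\tau\in(0,T]$, and let $\|\cdot\|$ be the norm of
$L^\ell((\tau',\tau)\times\R^n)$, where $0\leq\tau'<\tau$. The Duhamel formula from time $\tau$
and the estimates above give
$$\|u_1-u_2\|\leq C(\|u_1\|+\|u_2\|)^\alpha\|u_1-u_2\|,$$
with $C$ independent of $\tau'$. Thus $u_1=u_2$ in $[\tau',\tau]$ if
$\tau'$ is close to $\tau$. The conclusion follows by continuity and
connectedness.\qed

Let now $p$ be also mass supercritical, and let $\beta:=\kappa-n/(2\ell)$.
Then
\begin{equation}\label{beta}
\alpha\beta=1-\theta,\qquad0<\beta<\theta/2 .
\end{equation}
As in \cite{CW98}, let $X_T$ be the Banach space of measurable functions
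$v:(0,T)\to L^\ell$ for which
$\|v\|_{X_T}:=\operatorname{ess\,sup}t^\beta\|v(t)\|_\ell$ is finite. We
fix $\chi\in C^\infty_c(\R^n)$ equal to $1$ near the origin, and we set
$$\varphi_0:=\chi\,|x|^{-2\kappa},\qquad
\varphi_1:=(1-\chi)|x|^{-2\kappa}.$$
Since $4\kappa<n$, we have $\varphi_0\in L^2$.

\begin{lemma}\label{mild}
Let $p$ be mass supercritical and energy subcritical. Then the following
statements hold, with constants independent of $T$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item For all $t>0$ we have $\|e^{it\Delta}\varphi_0\|_\ell\leq Ct^{-\beta}$
and $\|e^{it\Delta}\varphi_1\|_\ell\leq C$.
\item If $v\in X_T$, then $v\in L^\ell((0,T)\times\R^n)$ and
$\I g(v)\in X_T\cap C^0([0,T];L^2)$. In particular, if $B\in\C$ and
$v\in X_T$ satisfies
\begin{equation}\label{duh}
v=B\,e^{it\Delta}\varphi_0+\I g(v),
\end{equation}
then $v$ is a solution of \eqref{rev} in the class \eqref{class}, and
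$v(0)=B\varphi_0$.
\item There exist $\ep_1>0$ and $C_3>0$ such that for $|B|\leq\ep_1$
equation \eqref{duh} has a solution with $\|v\|_{X_T}\leq C_3|B|$.
\end{enumerate}
\end{lemma}

\prf The function $\zeta(x):=(\chi(x)-\chi(2x))|x|^{-2\kappa}$ is smooth
and compactly supported. If $\zeta_j(x):=4^{\kappa j}\zeta(2^jx)$, then
$\varphi_0=\sum_{j\geq0}\zeta_j$ and $\varphi_1=\sum_{j<0}\zeta_j$ as
tempered distributions. By scaling,
$$\|e^{it\Delta}\zeta_j\|_\ell\leq C\,4^{\beta j}(1+4^jt)^{-\theta}.$$
Since $0<\beta<\theta$, statement (1) follows by summation.

From \eqref{beta} we get $\ell\beta=1-\theta+2\beta<1$ and
$p\beta=1-\theta+\beta<1/q'$. Hence every $v\in X_T$ satisfies
$v\in L^\ell((0,T)\times\R^n)$ and $g(v)\in L^{q'}(0,T;L^{\ell'})$.
Moreover $\int_0^t(t-s)^{-\theta}s^{-p\beta}ds=Ct^{-\beta}$, so that
\eqref{disp} yields
$$\|\I g(v_1)-\I g(v_2)\|_{X_T}\leq
C(\|v_1\|_{X_T}+\|v_2\|_{X_T})^\alpha\|v_1-v_2\|_{X_T}.$$
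This gives (2), and (3) follows from (1) and the contraction principle.\qed

The last lemma relies on the operator valued version of Wiener's theorem.

\begin{known}[S.~Bochner and R.~S.~Phillips \cite{BP}]\label{BP}
Let $\mathcal B$ be a complex Banach algebra with unit $I$, and let
$K\in L^1(\R;\mathcal B)$ have Fourier transform $\widehat K$. If
$I-\widehat K(\omega)$ is invertible for every $\omega\in\R$, then
$(I-\widehat K)^{-1}=I+\widehat{K_1}$ for some $K_1\in L^1(\R;\mathcal B)$.
\end{known}

Given a Banach space $E$ and $\lambda>0$, let $Y_\lambda(E)$ be the space
of measurable functions $Z:\R\to E$ with finite norm
$\operatorname{ess\,sup}e^{-\lambda s}\|Z(s)\|_E$. For an operator valued
kernel $K$ we write $(K*Z)(s):=\int_0^{+\infty}K(\tau)Z(s-\tau)\,d\tau$.

\begin{lemma}\label{wiener}
Let $H$ be a real Hilbert space, and let $K$ be a norm continuous and
integrable function from $(0,+\infty)$ to the compact operators on $H$.
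Then for every $\lambda>0$ outside a countable set the operator
$Z\mapsto Z-K*Z$ has a bounded inverse on $Y_\lambda(H)$.
\end{lemma}

\prf We complexify $H$. The function
$\widetilde K(z):=\int_0^{+\infty}e^{-z\tau}K(\tau)\,d\tau$ is analytic
for $\re z>0$, its values are compact, and it tends to $0$ as
$z\to+\infty$. By the analytic Fredholm theorem, $I-\widetilde K(z)$ is
invertible outside a countable set. If the line $\re z=\lambda$ misses
this set, we apply Theorem~\ref{BP} to $e^{-\lambda\tau}K(\tau)$, extended
by zero for $\tau\leq0$. The resulting inverse commutes with complex
conjugation, hence it preserves the real space.\qed

\subsection{The self-similar problem}\label{ss}

The function $t^{-\kappa}Q(|x|/\sqrt t)$ satisfies \eqref{rev} for $t>0$
provided that
\begin{equation}\label{ode}
Q''+\frac{n-1}{r}Q'=i\left(\kappa Q+\frac r2Q'+g(Q)\right),\qquad
Q(0)=a,\quad Q'(0)=0 .
\end{equation}
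The contraction principle, applied to the integral form of \eqref{ode},
gives a unique maximal solution $Q_a$ of class $C^2$. It depends
continuously on $a$ in $C^1$ on compact intervals. The solution
\eqref{flat} corresponds to $a_*:=\mu^\kappa$, namely
$Q_{a_*}(r)=a_*e^{ir^2/4}$. We show that the profiles just below this one
are large near the origin, but have a small tail.

\begin{prop}[Large profiles with small tail]\label{profile}
Let $p>1+4/n$. For every $a\in(0,a_*)$ the solution $Q_a$ is global and
$|Q_a|<a_*$. Moreover
$$L(a):=\limsup_{r\to+\infty}r^{2\kappa}|Q_a(r)|$$
is finite, and $L(a)\to0$ as $a\to a_*^-$.
\end{prop}

\prf The assumption on $p$ means that $\kappa<n/4<\mu$. We write $Q=Q_a$,
and we split it as
$$Q=b+c,\qquad c:=-\frac{2i}{r}Q' .$$
Then \eqref{ode} becomes
\begin{equation}\label{sys}
rb'=\F(b,c),\qquad rc'=\frac{ir^2}{2}c-\F(b,c),
\end{equation}
where
$$\F(b,c):=2\mu c-2\kappa b-2g(b+c).$$
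Both $b$ and $c$ are continuous at $r=0$, and
$c(0)=2(\kappa+a^\alpha)a/n\in(0,a_*)$. We set $d:=a_*-|c|$. In this proof
$C$ and $r_0$ depend only on $n$ and $p$.

\step{Comparison with the explicit solution}
For every $\vartheta\in\R$ the pair $(0,c_\vartheta)$, where
$c_\vartheta:=e^{i\vartheta}Q_{a_*}$, solves \eqref{sys} and satisfies
$\F(0,c_\vartheta)=0$. Let $\tilde c:=c-c_\vartheta$, so that
$Q-c_\vartheta=\tilde c+b$ and
$$\F(b,c)=\frac n2(\tilde c-b)+(\mu-\kappa)(\tilde c+b)
-2\big(g(Q)-g(c_\vartheta)\big).$$
Let $\mathcal J:=|\tilde c|^2-|b|^2$. From \eqref{sys}, \eqref{mon} and
$|c_\vartheta|^\alpha=\mu$ we obtain
$$r\mathcal J'=-2\re\left[\,\overline{(\tilde c+b)}\,\F(b,c)\right]\geq
-n\mathcal J-2(\mu-\kappa)|Q-c_\vartheta|^2+2\mu|Q-c_\vartheta|^2 .$$
Therefore $(r^n\mathcal J)'\geq2\kappa r^{n-1}(a_*-|Q|)^2$. We integrate
in $[0,r]$, and then we choose $\vartheta$ in such a way that
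$|\tilde c(r)|=|d(r)|$. This gives
\begin{equation}\label{comp}
d(r)^2-|b(r)|^2\geq\frac{2\kappa}{r^n}\int_0^rs^{n-1}
(a_*-|Q(s)|)^2\,ds>0 .
\end{equation}
Since $d(0)>0$, by continuity $d>|b|$ for $r>0$, that is $|b|+|c|<a_*$. Hence $Q$ is
global and $|Q|<a_*$. From \eqref{comp} we also obtain a constant
$\eta_a>0$ such that
\begin{equation}\label{dlow}
d(r)\geq\eta_a\,r^{-n/2}\qquad\forall r\geq1 .
\end{equation}

\step{Removal of the oscillating part of $b$}
For $|c|\leq a_*$ we consider a function of the form
$$\Gamma(r,c):=c\,\Pi(r^{-2},|c|^\alpha),\qquad
\Pi(\ep,y):=\sum_{j=1}^n\ep^j\pi_j(y),$$
where the $\pi_j$ are complex polynomials. It is of class $C^1$ in $c$ in
the real sense, and its differential satisfies
$\partial_c\Gamma[ic]=i\Gamma$. The failure of the graph $b=\Gamma(r,c)$ to
be invariant under \eqref{sys} is measured by
$$\mathcal D:=(I+\partial_c\Gamma)[\F(\Gamma,c)]-r\partial_r\Gamma
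-\frac{ir^2}{2}\Gamma .$$
With $\ep=r^{-2}$ and $y=|c|^\alpha$ we have $\F(\Gamma,c)=c\,\Phi$, where
$\Phi:=2\mu-2\kappa\Pi-2y\,g(1+\Pi)$, and
$$\mathcal D=c\left[(1+\Pi)\Phi+\alpha y\,\partial_y\Pi\,\re\Phi
+2\ep\,\partial_\ep\Pi-\frac{i}{2\ep}\Pi\right].$$
The bracket is smooth for $0\leq y\leq\mu$ and small $\ep$. In its Taylor
expansion the coefficient of $\ep^{j-1}$ equals $-i\pi_j/2$ plus a
polynomial in $y$ which depends only on $\pi_1,\dots,\pi_{j-1}$. We define
$\pi_1,\dots,\pi_n$ recursively by requiring that these coefficients
vanish. Since $\Phi=0$ when $y=\mu$ and $\Pi=0$, by induction
$\pi_j(\mu)=0$ for all $j$. Consequently there exists $r_0\geq1$ such that
\begin{equation}\label{Gamma}
|\Gamma|\leq\frac{C}{r^2}(\mu-|c|^\alpha)|c|,\qquad
|\partial_c\Gamma|\leq\frac C{r^2},\qquad
|\mathcal D|\leq\frac{C}{r^{2n}}\qquad\forall r\geq r_0 .
\end{equation}

\step{Two differential inequalities}
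Let $z(r):=b(r)-\Gamma(r,c(r))$. From \eqref{sys} we get
$$rz'=(I+\partial_c\Gamma)\big[-2\kappa z-2\big(g(Q)-g(Q-z)\big)\big]
+\mathcal D .$$
Since $g$ is locally Lipschitz, \eqref{mon} and \eqref{Gamma} give
\begin{equation}\label{zin}
r|z|'\leq-\left(2\kappa+|Q|^\alpha-Cr^{-2}\right)|z|+Cr^{-2n}
\end{equation}
for almost every $r\geq r_0$. Moreover
$|\F(b,c)-2(\mu-|c|^\alpha)c|\leq C|b|\leq C(|z|+|\Gamma|)$, and hence
\begin{equation}\label{cin}
r|c|'\leq-\left(2-Cr^{-2}\right)(\mu-|c|^\alpha)|c|+C|z| .
\end{equation}
We drop the term $|Q|^\alpha$ in \eqref{zin} and we apply Gronwall's
lemma. For all $r\geq r_1\geq r_0$ we obtain
\begin{equation}\label{zb}
r^{2\kappa}|z(r)|\leq C\,\Omega(a,r_1),\qquad
\Omega(a,r_1):=r_1^{2\kappa}|z(r_1)|+r_1^{2\kappa-2n}.
\end{equation}
In particular $z(r)\to0$ as $r\to+\infty$.

\step{Proof that $c$ tends to zero}
Suppose first that $d(r)\to0$. Since $|b|<d$, we have $|Q|^\alpha\to\mu$.
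Now $2\kappa+\mu=n/2+\kappa$, so that \eqref{zin} gives
$|z|=O(r^{-(n+\kappa)/2})$. By \eqref{dlow} this implies $|z|=o(d)$. On the
other hand $(\mu-|c|^\alpha)|c|/d\to\alpha\mu>0$. Then \eqref{cin} shows
that $d$ is eventually nondecreasing, which is impossible for a positive
function that tends to zero.

Thus there exists $a'<a_*$ such that $|c(r)|<a'$ for arbitrarily large
values of $r$. Let $0<a''<a'$. Since $z\to0$, for large $r$ the right-hand
side of \eqref{cin} is less than a negative constant whenever
$a''\leq|c|\leq a'$. As $1/r$ is not integrable at infinity, $|c|$
eventually enters $[0,a'']$ and remains there. Since $a''$ is arbitrary,
$c(r)\to0$.

\step{Conclusion}
Since $c\to0$ and $2\mu>n/2$, from \eqref{cin} and \eqref{zb} we get for
large $r$
$$r|c|'\leq-\frac n2|c|+C\,\Omega(a,r_1)\,r^{-2\kappa}.$$
As $n/2>2\kappa$, it follows that
$\limsup r^{2\kappa}|c|\leq C\,\Omega(a,r_1)$. Recalling that
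$Q=c+\Gamma+z$, we deduce that $L(a)\leq C\,\Omega(a,r_1)$.

Finally we fix $r_1$ and let $a\to a_*^-$. By continuous dependence
$b(r_1)\to0$ and $|c(r_1)|\to a_*$, hence $z(r_1)\to0$ by \eqref{Gamma}.
Therefore $\limsup_{a\to a_*^-}L(a)\leq Cr_1^{2\kappa-2n}$, and $r_1$ can
be taken arbitrarily large.\qed

\subsection{Proof of Theorem \ref{th:ext}}\label{ext}

We construct a function $U$ to which Lemma~\ref{exact} applies. We work in
the variables $t\in(0,1]$ and $\xi=x/t$, and $D$ denotes the operator
$t\partial_t$ at fixed $\xi$. We set
$$P:=t^{-\gamma}+|\xi|^k,\qquad\varrho:=P^{1/k},\qquad\delta:=\gamma/k .$$
Then $\varrho\geq t^{-\delta}\geq1$, and $\varrho$ is comparable to
$t^{-\delta}+|\xi|$. Assumption \eqref{k} reads $\gamma+1<k<2\gamma$, hence
$1/2<\delta<1$.

\subsubsection{Symbols}

For $\sigma\in\R$ let $S^\sigma$ be the space of smooth functions
$h:(0,1]\times\R^n\to\C$ such that
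$$|D^j\partial_\xi^\nu h|\leq C_{j,\nu}\,\varrho^{\sigma-|\nu|}
\qquad\forall j,\nu .$$
These spaces increase with $\sigma$, and
$S^\sigma S^{\sigma'}\subseteq S^{\sigma+\sigma'}$. Since $k$ is even, $P$
is a polynomial in $\xi$. Thus $P\in S^k$, and
$\varrho^\sigma\in S^\sigma$ for every $\sigma$. We also have
$t^{-\gamma}\in S^k$ and $t^{-1}\in S^{1/\delta}$.

\begin{lemma}\label{prim}
Let $\sigma<\sigma'$ and $F\in S^\sigma$. Then there exists
$H\in S^{\sigma'}$, real if $F$ is real, such that $DH=F$.
\end{lemma}

\prf By shrinking the interval $[\sigma,\sigma']$ we can assume that it
contains no integer. Let
$$F_0(t,\xi):=\sum_{|\nu|<\sigma}\partial_\xi^\nu F(t,0)\frac{\xi^\nu}{\nu!},$$
where the sum is zero if $\sigma<0$, and let
$$H(t,\xi):=\int_0^t(F-F_0)(s,\xi)\frac{ds}{s}
-\int_t^1F_0(s,\xi)\frac{ds}{s}.$$
If $|\nu|>\sigma$ and $s\leq t$, then
$$|\partial_\xi^\nu F(s,\xi)|\leq C\varrho(s,\xi)^{\sigma-|\nu|}\leq
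Cs^{\delta(\sigma'-\sigma)}\varrho(t,\xi)^{\sigma'-|\nu|}.$$
Together with Taylor's formula, this shows that the first integral
converges locally uniformly with all its derivatives in $\xi$. Thus $H$ is
smooth and $DH=F$. It also shows that
\begin{equation}\label{Hb}
|\partial_\xi^\nu H|\leq C\varrho^{\sigma'-|\nu|}
\end{equation}
when $|\nu|>\sigma$. For $|\nu|<\sigma$ we argue by downward induction on
$|\nu|$, starting from
$\partial_\xi^\nu H(t,0)=-\int_t^1\partial_\xi^\nu F(s,0)\,ds/s$. We find
$$|\partial_\xi^\nu H(t,\xi)|\leq Ct^{-\delta(\sigma-|\nu|)}
+C\int_0^{|\xi|}(t^{-\delta}+r)^{\sigma'-|\nu|-1}dr
\leq C\varrho^{\sigma'-|\nu|}.$$
So \eqref{Hb} holds for every $\nu$. The estimates involving $D$ follow
from $DH=F$.\qed

\subsubsection{The approximate solution}

We look for $U$ in the form
\begin{equation}\label{U}
U(t,x):=t^{-n/2}e^{i|x|^2/(4t)}e^{\psi(t,x/t)},\qquad
\psi:=\psi_0+h,\qquad\psi_0:=\kappa\log(\mu/P).
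\end{equation}
Let $W:=\mu t^{-\gamma}/P\in S^0$. Then
$$D\psi_0=W=t^{-\gamma}e^{\alpha\psi_0},\qquad DP=-\alpha WP,\qquad
\nabla_\xi\psi_0\in S^{-1}.$$
A direct computation gives
\begin{equation}\label{res}
U_t-i\Delta U-g(U)=t^{-1}U\,E(h),
\end{equation}
where
$$E(h):=Dh-W\left(e^{\alpha\re h}-1\right)
-it^{-1}\left(\Delta_\xi\psi+\nabla_\xi\psi\cdot\nabla_\xi\psi\right)$$
and the dot is the bilinear product. Since $\delta>1/2$, we can fix
$\eta>0$ with $4\eta\leq2-1/\delta$. Then $E(0)\in S^{-4\eta}$. The main
linear part of $E$ is
$$\mathcal Lh:=Dh-\alpha W\re h=P^{-1}D(P\re h)+iD\im h .$$
More precisely, the product rule for symbols gives
\begin{equation}\label{gain}
E(h+\tilde h)-E(h)-\mathcal L\tilde h\in S^{\sigma-2\eta}
\qquad\mbox{if }h\in S^{-2\eta},\ \tilde h\in S^\sigma,\
\sigma\leq-2\eta .
\end{equation}
Indeed the exponential contributes $\re\tilde h$ times an element of
$S^{-2\eta}$, while the terms with $t^{-1}$ belong to
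$S^{\sigma-2+1/\delta}$.

\step{Successive corrections}
By Lemma~\ref{prim}, the equation $\mathcal L\tilde h=F$ with
$F\in S^\sigma$ has a solution in $S^{\sigma+\eta}$. Let $H_0:=0$. Given
$H_j\in S^{-3\eta}$ with $E(H_j)\in S^{-(j+4)\eta}$, we choose
$h_j\in S^{-(j+3)\eta}$ such that $\mathcal Lh_j=-E(H_j)$, and we set
$H_{j+1}:=H_j+h_j$. By \eqref{gain} we have
$E(H_{j+1})\in S^{-(j+5)\eta}$, so the procedure continues.

\step{Summation}
Let $\phi$ be a smooth function equal to $0$ in $(-\infty,1]$ and to $1$ in
$[2,+\infty)$. The functions $\phi(\varrho/r)$, $r\geq1$, are bounded in
$S^0$, and $1-\phi(\varrho/r)$ belongs to every $S^\sigma$. Hence
$\phi(\varrho/r)h_j\to0$ in $S^{-(j+2)\eta}$ as $r\to+\infty$. We choose
$r_j\to+\infty$ so that the seminorms of $\phi(\varrho/r_j)h_j$ in that space
involving at most $j$ derivatives are less than $2^{-j}$. Then
$$h:=\sum_{j\geq0}\phi(\varrho/r_j)\,h_j$$
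satisfies $h-H_j\in S^{-(j+3)\eta}$ for all $j$. By \eqref{gain}, $E(h)$
belongs to every $S^\sigma$. From now on $U$ is given by \eqref{U} with
this $h\in S^{-3\eta}$.

\subsubsection{Conclusion}

Since $1/2<\delta<1$, we have
$$C^{-1}\Theta^{1/2}\leq\varrho(t,x/t)\leq C\Theta .$$
As $h$ is bounded, we get
$$t|U|^\alpha=We^{\alpha\re h}\leq C,\qquad
|U|\geq C^{-1}\varrho^{-k\kappa}\geq C^{-1}\Theta^{-k\kappa}.$$
For $|\nu|\geq1$ both $\partial_x^\nu(|x|^2/t)$ and
$\partial_x^\nu[\psi(t,x/t)]$ are bounded by $C_\nu\Theta^{|\nu|}$, so that
\eqref{hU} holds. The assumption on $R$ follows from \eqref{res}, because
$E(h)$ belongs to every $S^\sigma$.

Let $T$ and $w$ be given by Lemma~\ref{exact}, and let $v:=U+w$. Then
$|U|/2\leq|v|\leq2|U|$. Since $2k\kappa>n$, we have
$U\in C^0((0,T];L^2)$ and
$$\|v(t)\|_2^2\leq C\int_{\R^n}P^{-2\kappa}\,d\xi
=C\,t^{\gamma(2\kappa-n/k)},$$
where the exponent is positive. Moreover
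$\|v(t)\|_{p+1}^{p+1}\leq Ct^{-1}\|v(t)\|_2^2$ is integrable in $(0,T)$.
Therefore $v$, extended by $v(0):=0$, belongs to the class \eqref{class},
and $u(t):=\overline{v(T-t)}$ is a solution of \eqref{eq} which vanishes
only at time $T$. Formula \eqref{asym} holds because $h$ and $w/U$ tend to
zero uniformly as $t\to0^+$.

It remains to check the regularity. For fixed $t>0$ we have
$|\partial_x^\nu U|\leq C\langle x\rangle^{|\nu|-k\kappa}$. We decompose
$U$ by a smooth dyadic partition of unity in $x$. By interpolation, the
piece where $\langle x\rangle$ is comparable to $2^j$ has $H^s$ norm at most
$C2^{j(s+n/2-k\kappa)}$. These numbers are summable if $s<k\kappa-n/2$. For
such $s$ we also have $w(t)\in H^n\subseteq H^s$.\qed

\step{Proof of Remark~\ref{cons}}
Let $\omega:=(p_0-1)/\alpha\in(0,1)$. The expression $E(h)$ acquires the
term $i\lambda t^{1-\omega}W^\omega e^{\alpha\omega\re h}$. We have
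$W=\mu(t^\delta\varrho)^{-k}$ and $t^\delta\varrho\geq1$. Hence
$t^{1-\omega}W^\omega\in S^{-4\eta}$, provided that $\eta$ also satisfies
$4\eta\leq\min\{k\omega,(1-\omega)/\delta\}$. Then $E(0)\in S^{-4\eta}$ and
\eqref{gain} remain true. In Lemma~\ref{exact} the new power is treated
exactly like $g$, because $t|U|^{p_0-1}\leq C$.\qed

\subsection{Proof of Theorem \ref{th:merge}}\label{merge}

We find a number $B$ for which \eqref{duh} has two different solutions.
One is the small solution of Lemma~\ref{mild}. The other is obtained by
cutting off the tail of a large self-similar solution.

\subsubsection{The large self-similar solution}

We regard $Q_a$ as a radial function on $\R^n$. As $a\to a_*$ we have
$|Q_a|\to a_*$ uniformly on the unit ball, so that $\|Q_a\|_\ell$ stays
away from zero. By Proposition~\ref{profile} we can fix $a<a_*$ such that
$Q:=Q_a$ satisfies
\begin{equation}\label{choice}
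L(a)\leq\ep_1,\qquad C_3L(a)<\|Q\|_\ell ,
\end{equation}
where $\ep_1$ and $C_3$ are the constants of Lemma~\ref{mild}. From now on
constants may depend on $a$. We have
$|Q(y)|\leq C\langle y\rangle^{-2\kappa}$, and hence $Q\in L^\ell$ because
$\beta>0$.

Let $V(t,x):=t^{-\kappa}Q(x/\sqrt t)$. Then
$t^\beta\|V(t)\|_\ell=\|Q\|_\ell$, so that $V\in X_T$ for every $T$. The
function $V-\I g(V)$ is continuous in time with values in tempered
distributions, and it solves the free equation. Hence it equals
$e^{it\Delta}\varphi$ for some tempered distribution $\varphi$. By
Lemma~\ref{mild}, $V(t)\to\varphi$ as $t\to0^+$. Now
$$|V(t,x)|\leq C|x|^{-2\kappa},\qquad
\limsup_{t\to0^+}|V(t,x)|\leq L(a)|x|^{-2\kappa},$$
and $|x|^{-2\kappa}$ is locally integrable. By Fatou's lemma $\varphi$ is a
function, and $|\varphi|\leq L(a)|x|^{-2\kappa}$. The symmetries of $V$
imply that $\varphi$ is radial and homogeneous of degree $-2\kappa$.
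Therefore there exists $B\in\C$ such that
\begin{equation}\label{V}
V=B\,e^{it\Delta}(\varphi_0+\varphi_1)+\I g(V),\qquad|B|\leq L(a).
\end{equation}

\subsubsection{Cutting off the tail}

By \eqref{V}, the function $V+w$ solves \eqref{duh} if and only if
\begin{equation}\label{w}
w=-B\,e^{it\Delta}\varphi_1+\I\big(g(V+w)-g(V)\big).
\end{equation}
We pass to the variables $s=\log t$ and $y=x/\sqrt t$ by writing
$$w(t,x)=t^{-\kappa}Z(s,y),\qquad
-B\,(e^{it\Delta}\varphi_1)(x)=t^{-\kappa}Z_0(s,y).$$
Then $\|Z(s)\|_\ell=t^\beta\|w(t)\|_\ell$, and Lemma~\ref{mild} gives
\begin{equation}\label{Z0}
\|Z_0(s)\|_\ell\leq Ce^{\beta s}.
\end{equation}
Equation \eqref{w} becomes
\begin{equation}\label{Z}
Z=Z_0+G*\big(g(Q+Z)-g(Q)\big),
\end{equation}
where
$$(G(\tau)f)(y):=e^{\kappa\tau}\big(e^{i(e^\tau-1)\Delta}f\big)(e^{\tau/2}y).$$
By \eqref{disp}, the norm of $G(\tau):L^{\ell'}\to L^\ell$ is at most
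$Ce^{\beta\tau}(e^\tau-1)^{-\theta}$. This is integrable in $(0,+\infty)$
because $\beta<\theta<1$.

\step{The linearized operator}
We regard all spaces as real ones, and we denote by $g'$ the real
differential of $g$. Let $\rho(y):=\langle y\rangle^{-1}$. Since
$\theta<1$ we have $\rho\in L^{2\ell/\alpha}$, so that multiplication by
$\rho$ maps $L^\ell$ to $L^2$, and $L^2$ to $L^{\ell'}$. Since
$|Q|^\alpha\leq C\rho^2$, the operator $\mathcal M:=\rho^{-2}g'(Q)$ is
bounded on $L^2$. Let
$$K(\tau):=\rho\,G(\tau)\,\rho\,\mathcal M:L^2\to L^2 .$$
The norm of $K$ is integrable. If $\rho_j$ is continuous with compact
support, then $\rho_jG(\tau)\rho_j$ has an integral kernel with fixed
compact support, which is jointly continuous in $\tau>0$ and in the space
variables. Letting $\rho_j\to\rho$ in $L^{2\ell/\alpha}$, we see that
$K(\tau)$ is compact and norm continuous in $\tau>0$.

By Lemma~\ref{wiener} we can fix $\lambda\in(0,\beta)$ such that $I-K*$ is
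invertible on $Y_\lambda(L^2)$. Consider the bounded operators
$$\begin{array}{ll}
\mathcal A_1:Y_\lambda(L^2)\to Y_\lambda(L^\ell),\quad&
\mathcal A_1Z:=G*(\rho\mathcal MZ),\\[1ex]
\mathcal A_2:Y_\lambda(L^\ell)\to Y_\lambda(L^2),&
\mathcal A_2Z:=\rho Z .
\end{array}$$
We have $\mathcal A_2\mathcal A_1Z=K*Z$ and
$\mathcal A_1\mathcal A_2Z=G*(g'(Q)Z)$. Hence $I-\mathcal A_1\mathcal A_2$
is invertible on $Y_\lambda(L^\ell)$, with bounded inverse
$$\mathcal R:=I+\mathcal A_1(I-\mathcal A_2\mathcal A_1)^{-1}\mathcal A_2 .$$

\step{The nonlinear problem}
The map $\mathcal N(f):=g(Q+f)-g(Q)-g'(Q)f$ is of class $C^1$ from $L^\ell$
to $L^{\ell'}$, and it vanishes at $f=0$ together with its differential.
For $s_0\in\R$ let $\mathbf 1$ be the characteristic function of
$(-\infty,s_0)$. On the closed unit ball of $Y_\lambda(L^\ell)$ we consider
the map
$$Z\longmapsto\mathcal R\big[\mathbf 1Z_0+G*(\mathbf 1\,\mathcal N(Z))\big].$$
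By \eqref{Z0}, the norm of $\mathbf 1Z_0$ is at most
$Ce^{(\beta-\lambda)s_0}$. On this ball we have
$\|Z(s)\|_\ell\leq e^{\lambda s_0}$ for almost every $s<s_0$, so that the
Lipschitz constant of the map tends to zero as $s_0\to-\infty$. Thus for a
suitable $s_0$ it is a contraction of the ball into itself.

Its fixed point $Z$ satisfies \eqref{Z} for almost every $s<s_0$, because
$(G*F)(s)$ depends only on the values of $F$ in $(-\infty,s)$. With
$T_0:=e^{s_0}$ we have obtained a solution $v_1:=V+w\in X_{T_0}$ of
\eqref{duh} such that
\begin{equation}\label{v1}
t^\beta\|v_1(t)\|_\ell\geq\|Q\|_\ell-t^\lambda
\qquad\mbox{for almost every }t\in(0,T_0).
\end{equation}

\subsubsection{Conclusion}

Since $|B|\leq L(a)\leq\ep_1$, Lemma~\ref{mild} provides a second solution
$v_2\in X_{T_0}$ of \eqref{duh}, which satisfies
$t^\beta\|v_2(t)\|_\ell\leq C_3L(a)$ almost everywhere. By the same lemma,
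$v_1$ and $v_2$ are solutions of \eqref{rev} in the class \eqref{class},
and $v_1(0)=v_2(0)=B\varphi_0$. By \eqref{choice} and \eqref{v1} there
exists $T\in(0,T_0)$ such that $v_1(T)\neq v_2(T)$.

The functions $u_j(t):=\overline{v_j(T-t)}$ solve \eqref{eq} in $[0,T]$.
They differ at time $0$ and they agree at time $T$. The scaling of
Remark~\ref{scaling} gives every other value of $T$.\qed

\end{document}
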